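\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\pp}{\mathbf p}
\newcommand{\LL}{\mathcal L}
\newcommand{\UU}{\mathbb U}
\newcommand{\mm}{\mathbf m}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dv}{div}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}

\begin{document}
\title[Allen--Cahn sections on a punctured plane]{Finite index and monotone solutions of the Allen--Cahn equation on a punctured plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that an Allen--Cahn section of finite Morse index over a plane with finitely many punctures has finitely many ends, and we bound their number by the index. For one puncture, we prove that a solution with monotone lift vanishes exactly on a half-line. This answers two questions of Badran, del Pino and Guaraco.
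\end{abstract}
\maketitle

\section{Introduction}

Let $\pp=\{p_1,\dots,p_n\}\subset\R^2$, with $n\geq1$, and let $X:=\R^2\setminus\pp$. Let $\LL$ be the flat real line bundle over $X$ whose sections change sign after one turn around each $p_i$. For a section $u$ of $\LL$ define
\[
E(u,\Omega):=\int_\Omega\Big(\frac12|\nabla u|^2+W(u)\Big)\,dx,
\]
where $W$ is an even double-well potential, for instance $W(t)=(1-t^2)^2/4$. The critical points of $E$ solve
\begin{equation}\label{eq:AC}
\Delta u=W'(u)\qquad\text{in }X.
\end{equation}

The zero set of a section, unlike that of a function, may end at a puncture. For this reason line bundles were introduced by Fr\"ohlich and Struwe \cite{FS}, and used by Guaraco and Lynch \cite{GL}, to approximate minimal surfaces with prescribed boundary. Solutions of \eqref{eq:AC} describe such a diffuse interface in a plane normal to its boundary.

For $\pp=\{0\}$, Badran, del Pino and Guaraco \cite{BPG} recently constructed a solution $U$ vanishing exactly on a half-line. They proved that $U$ is stable, and that its lift $\zeta\mapsto U(\zeta^2)$ is monotone in one direction. Among the open problems listed in their introduction are the following two.
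\begin{itemize}
\item[-] Does every solution of finite Morse index have a finite, odd number of ends?
\item[-] Is $U$ the only solution whose lift is monotone in one direction?
\end{itemize}
Without punctures, the first statement (with an even number of ends) is the theorem of Wang and Wei \cite{WW}. The second is De Giorgi's conjecture in the plane, proved by Ghoussoub and Gui \cite{GG}; see also \cite{BCN,AC}.

We answer both questions affirmatively, the first one for any number of punctures and with an explicit bound. No assumption is made on the growth of the energy. In outline, our results are as follows.

\medskip
\noindent(\textit{Finitely many ends}, see Theorem \ref{the:ends}). If $u$ is stable outside a compact set, then it has a finite number $k\equiv n \pmod 2$ of ends. They are asymptotic to half-lines with distinct directions, and the energy grows linearly.

\medskip
\noindent(\textit{Index bound}, see Theorem \ref{the:index}). One has $k\le 2\ind(u)+3n$.

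\medskip
\noindent(\textit{Monotone solutions}, see Theorem \ref{the:mono}). If $\pp=\{0\}$ and the lift of $u$ is monotone, then $u=\pm U$ up to a rotation.
\medskip

The proof in \cite{WW} rests on curvature estimates, obtained by reducing the equation and the stability condition to a Toda system. We keep from it the idea that stability limits the attraction between neighbouring layers, but we need no reduction. We test stability with a derivative of $u$ restricted to a single layer, and find that the force carried by that layer is almost constant (Lemma \ref{lem:force}). Such a test section is insensitive to the twisting of $\LL$. Conservation of the force is the Hamiltonian identity of Gui \cite{Gui}. The index bound adapts the count of nodal domains made by Mantoulidis \cite{Man} for $n=0$.

The usual proof of De Giorgi's conjecture does not carry over to the second question. It starts from a positive solution of the linearized equation. A nontrivial line bundle has no nowhere vanishing section, and the derivatives of the lift do not solve the linearized equation. We show instead that the discrepancy $\frac12|\nabla u|^2-W(u)$ and the angle of $\nabla u$ are global coordinates. In these coordinates stability follows from Wirtinger's inequality.

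Sections \ref{sec:not} and \ref{sec:known} contain the notation and the results that we quote. The main theorems are stated in Section \ref{sec:main} and proved in Sections \ref{sec:ends}--\ref{sec:mono}. Section \ref{sec:final} discusses their scope, and Appendix \ref{app} contains a lemma on nodal domains.

\section{Notation}\label{sec:not}

We write $B_r(x)$ for the open disc, $B_r:=B_r(0)$, and $(a,b)^\perp:=(-b,a)$. Numerical subscripts on $u$ and $v$ denote partial derivatives. The positive constants $c,C$ may change from line to line, and may depend on $W$ and on the solution.

\subsection{The potential}
Throughout the paper $W\in C^\infty(\R)$ is even and
\begin{equation}\label{eq:W1}
W(1)=W'(1)=0,\quad \kappa:=W''(1)>0,\quad W''(0)<0,\quad W'<0\text{ on }(0,1).
\end{equation}
In Theorem \ref{the:mono} we also assume that
\begin{equation}\label{eq:W2}
W'(t)/t\ \text{ is strictly increasing on }(0,1).
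\end{equation}
Both conditions follow from the hypotheses of \cite{BPG}.

Let $H$ be the solution of $H'=\sqrt{2W(H)}$ with $H(0)=0$, and set $c_0:=\int_\R (H')^2$. A \emph{planar front} is a function $H(\nu\cdot x-a)$ with $|\nu|=1$ and $a\in\R$.

\subsection{Solutions, index and ends}
On a simply connected subset of $X$ a section is a function, determined up to a global sign. A \emph{solution} is a smooth section satisfying \eqref{eq:AC} and $|u|\le1$. Since $\LL$ is nontrivial, the strong maximum principle gives $|u|<1$. We set $Z:=\pp\cup\{u=0\}$.

For Lipschitz sections, at least one of which has compact support in $X$, define
\[
Q(\varphi,\psi):=\int\big(\nabla\varphi\cdot\nabla\psi+W''(u)\varphi\psi\big)\,dx,\qquad Q(\varphi):=Q(\varphi,\varphi).
\]
The index of $u$ in an open set $\Omega\subset X$ is the supremum of the dimensions of the spaces of sections, compactly supported in $\Omega$, on which $Q$ is negative definite. If it is zero, $u$ is \emph{stable} in $\Omega$. The index in $X$ is denoted by $\ind(u)$. For $e\in\R^2$ the section $\partial_eu$ solves $L\,\partial_eu=0$, where $L:=\Delta-W''(u)$.

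\begin{definition}
A solution has $k$ ends if, outside some disc, $Z$ is the disjoint union of $k$ smooth arcs going from the boundary of the disc to infinity, and $\nabla u\neq0$ on these arcs.
\end{definition}

\subsection{The lift at a puncture}
Identify $\R^2$ with $\mathbb C$. For $p\in\pp$ the \emph{lift} $\UU(\zeta):=u(p+\zeta^2)$ is an odd function, defined for small $\zeta\ne0$. It is bounded and solves $\Delta\UU=4|\zeta|^2W'(\UU)$, so it extends smoothly to $\zeta=0$. With gradients regarded as complex numbers,
\begin{equation}\label{eq:lift}
\nabla\UU(\zeta)=2\bar\zeta\,\nabla u(p+\zeta^2).
\end{equation}
In particular the energy is finite near $p$. If $\pp=\{0\}$, the lift is defined on all of $\mathbb C$.

\subsection{Definitions of $v$, $\rho$, $\xi$, $T$ and $\vartheta$}
The quantities
\[
v:=1-|u|,\qquad \rho:=|\nabla u|,\qquad \xi:=\tfrac12\rho^2-W(u),
\]
\[
T:=\big(\tfrac12\rho^2+W(u)\big)\mathrm{Id}-\nabla u\otimes\nabla u
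\]
do not depend on the choice of sign, and $\dv T=0$ in $X$. Where $\rho>0$ we write locally $\nabla u=\rho\nu$, with $\nu=(\cos\vartheta,\sin\vartheta)$.

The gradient of the discrepancy $\xi$ is $(\nabla^2u-W'(u)\,\nu\otimes\nu)\nabla u$, and this ties it to the curvature of the level sets, as in \cite{PT,BM}. In the plane, \eqref{eq:AC} turns this formula into
\begin{equation}\label{eq:conj}
\nabla\xi=(u_1\nabla u_2-u_2\nabla u_1)^\perp=\rho^2(\nabla\vartheta)^\perp .
\end{equation}
Consequently
\begin{equation}\label{eq:div}
\dv(\rho^2\nabla\vartheta)=0,\qquad \dv(\rho^{-2}\nabla\xi)=0.
\end{equation}
Moreover $L(\rho e^{i\vartheta})=0$ gives the identity behind the inequality of Sternberg and Zumbrun \cite{SZ}:
\begin{equation}\label{eq:SZ}
L\rho=|\nabla\vartheta|^2\rho .
\end{equation}

\section{Preliminary known results}\label{sec:known}

We use without comment the Harnack and Schauder estimates, Hopf's lemma and unique continuation. We also need the following three results.

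\begin{theorem}[\cite{FSV}; see also \cite{BCN,GG,AC}]\label{the:entire}
A stable solution $w:\R^2\to[-1,1]$ of $\Delta w=W'(w)$ depends on one variable only.
\end{theorem}

Under \eqref{eq:W1} the zero solution and the nonconstant periodic solutions are unstable. Hence such a $w$ is $1$, $-1$ or a planar front.

\begin{theorem}[\cite{HW}]\label{the:HW}
Let $h$ be a nonconstant solution of $\dv(a\nabla h)=0$ in a planar domain, with $a$ smooth and positive. Near a critical point $x$, the set $\{h=h(x)\}$ consists of $2m\geq4$ arcs issuing from $x$, and $h-h(x)$ has alternating signs in the sectors between them.
\end{theorem}

The last result serves only to identify the solution found in Theorem \ref{the:mono}.

\begin{theorem}[{\cite[Theorem A]{BPG}}]\label{the:model}
Let $\pp=\{0\}$ and let $W$ satisfy the hypotheses of \cite{BPG}, as the quartic potential does. There is a solution $U$, unique up to sign, whose zero set is the positive real half-line.
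\end{theorem}

\section{Statements of the main results}\label{sec:main}

\begin{theorem}[Finitely many ends]\label{the:ends}
Let $u$ be a solution which is stable outside a compact set. Then $u$ has a finite number $k$ of ends, and $k\equiv n\pmod 2$. There are pairwise distinct unit vectors $\omega_1,\dots,\omega_k$ and real numbers $y_1,\dots,y_k$ such that the $i$-th end is asymptotic in $C^1$ to the half-line $\{t\omega_i+y_i\omega_i^\perp:t>0\}$, and
\[
\lim_{t\to+\infty}|u(t\omega_i+x)|=|H(x\cdot\omega_i^\perp-y_i)|
\]
locally uniformly in $x$. Moreover $E(u,B_R)/R\to kc_0$ as $R\to\infty$.
\end{theorem}

\begin{theorem}[Index bound]\label{the:index}
Let $u$ be a solution of finite index. Then Theorem \ref{the:ends} applies, and
\[
k\le 2\ind(u)+3n.
\]
\end{theorem}

\begin{corollary}[One puncture]\label{cor:one}
If $\pp=\{0\}$, a solution of finite index has an odd number of ends, at most $2\ind(u)+3$.
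\end{corollary}

\begin{theorem}[Monotone solutions]\label{the:mono}
Let $\pp=\{0\}$ and assume \eqref{eq:W2}. Let $u$ be a solution whose lift satisfies, for some unit vector $e$,
\begin{equation}\label{eq:omit}
\nabla\UU(\zeta)\notin\{te:t\le0\}\qquad\text{for every }\zeta\in\mathbb C.
\end{equation}
This is the case if $\partial_e\UU>0$. Then $u$ is stable and $Z$ is a half-line issuing from the origin. In particular, for the potentials of Theorem \ref{the:model}, $u=\pm U$ up to a rotation.
\end{theorem}

\section{Proof of Theorem \ref{the:ends}}\label{sec:ends}

Fix $R_0$ such that $\pp\subset B_{R_0-5}$ and $u$ is stable in $\Omega_0:=\{|x|>R_0\}$. After two preliminary lemmas, we estimate the force along one layer in Section \ref{sub:force}. In Section \ref{sub:straight} we deduce that $Z$ is almost straight near infinity, and in Section \ref{sub:concl} we conclude.

Put $g(t):=-W'(1-t)=\kappa t+O(t^2)$. Where $0<v<1$ we have $\Delta v=g(v)$ and $L=\Delta-g'(v)$. Thus $Lv\le Cv^2$, while for small $v$
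\[
L(v^2)\geq2vg(v)-g'(v)v^2\geq\tfrac\kappa2v^2 .
\]
We may therefore fix $A>0$, and then $\delta\in(0,1/2)$, such that $G:=v-Av^2$ satisfies
\begin{equation}\label{eq:delta}
LG\le0,\qquad G\geq\frac v2,\qquad g(v)\geq\frac{3\kappa}4v,\qquad g'(v)\geq\frac{3\kappa}4\qquad\text{on }\{v\le\delta\}.
\end{equation}

\begin{lemma}\label{lem:basic}
\begin{itemize}
\item[(i)] For $x\in\Omega_0$ and $|y-x|\le2$ we have $v(y)\le Cv(x)$. Moreover $|\nabla u|+|\nabla^2u|\le Cv$ and $|T|\le Cv^2$ in $\Omega_0$.
\item[(ii)] If $|x_j|\to\infty$, a subsequence of $u(x_j+\cdot)$ converges in $C^2_{\rm loc}(\R^2)$ to $1$, to $-1$, or to a planar front.
\item[(iii)] $v(x)\le Ce^{-c\dist(x,Z)}$ for every $x\in X$.
\end{itemize}
\end{lemma}

\begin{proof}
Locally $1-u$ and $1+u$ are positive solutions of linear equations with bounded coefficients, so (i) follows from the Harnack and Schauder estimates. Any limit in (ii) is an entire stable solution, and Theorem \ref{the:entire} applies. By (ii), the set $\{v\geq\delta\}$ lies within a bounded distance of $Z$. Outside it $\Delta v\geq\frac{3\kappa}4v$, and comparison in discs gives (iii).
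\end{proof}

By (ii), outside a large disc $Z$ is a smooth curve on which $\rho\geq c$. Modica's inequality $\xi\le0$ \cite{Mod} is false for sections, because $\rho$ may blow up at a puncture. The following substitute will be enough.

\begin{lemma}\label{lem:modica}
There is $\beta>0$ such that $\xi\le Ce^{-\beta|x|}$ in $\Omega_0$.
\end{lemma}

\begin{proof}
The function $P:=\xi/(1-u^2)$ is bounded in $\Omega_0$ by Lemma \ref{lem:basic}(i). On $\{\xi>0\}$ we have $\rho^2>2W(u)$, so the operator
\[
\mathcal D:=\Delta-2\rho^{-2}W'(u)\nabla u\cdot\nabla
\]
has bounded coefficients there. Since $\rho\nabla\rho=\nabla\xi+W'(u)\nabla u$, \eqref{eq:div} gives $\mathcal D\xi=2\rho^{-2}|\nabla\xi|^2\geq0$. By \eqref{eq:W1},
\[
\mathcal D(1-u^2)=-2\rho^2+2uW'(u)\le-4W(u)+2uW'(u)\le-c(1-u^2).
\]
As $|\nabla u|\le C(1-u^2)$, it follows that $\Delta P+b\cdot\nabla P\geq cP$ on $\{P>0\}\cap\Omega_0$, with $b$ bounded. For small $\beta$ and any $\eps>0$, the function $Ce^{-\beta|x|}+\eps e^{\beta|x|}$ is a strict supersolution. It therefore bounds $P$ if $C$ is large, and we let $\eps\to0$.
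\end{proof}

\subsection{The force along one layer}\label{sub:force}
Fix an orthonormal frame $(e_1,e_2)$. For $q\in Z$ and $\tau>0$, let $S_\tau(q)$ be the largest open segment through $q$, parallel to $e_2$, on which $|u_2|>\tau$. When this segment is nonempty and bounded we set
\[
\mm_\tau(q):=\int_{S_\tau(q)}Te_1\,d\mathcal H^1 .
\]

\begin{lemma}\label{lem:force}
There are $\eta\in(0,\frac1{10})$, $r_0$, $C$ and a function $\eps(r)$, tending to $0$ as $r\to\infty$, with the following property. Let $p\in Z$ and $r_0\le r\le|p|/2$. Suppose that every tangent line to $Z\cap B_r(p)$ makes an angle at most $\eta$ with $e_1$. Let $\sigma$ be the arc of $Z$ through $p$ which is a graph over $\{|(x-p)\cdot e_1|\le r/8\}$, and let $\mathbf t$ be its unit tangent with $\mathbf t\cdot e_1>0$. Then, for $q,q'\in\sigma$ and $\tau,\tau'\in[r^{-3},r^{-2}]$,
\begin{equation}\label{eq:force}
|\mm_\tau(q)-\mm_{\tau'}(q')|\le\frac Cr,\qquad |\mm_\tau(q)-c_0\mathbf t(q)|\le\eps(r).
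\end{equation}
\end{lemma}

\begin{proof}
All points of $B_r(p)$ have norm at least $r$. So, for large $r_0$, this disc lies in $\Omega_0$, and the approximation in Lemma \ref{lem:basic}(ii) is as accurate there as we wish. We translate so that $p=0$, and regard $u$ as a function on $B_r$ with $u_2>0$ on $\sigma$.

\smallskip
\emph{Step 1: convexity between the layers.}
Near a point of $\{v\geq\delta\}\cap B_{7r/8}$, the function $u$ is close to a planar front whose normal is close to a normal of $Z\cap B_r$. Hence $|u_1|\le2\eta\rho\le C\eta v$ at such points.

On $\{v<\delta\}\cap B_{7r/8}$ we have $Lu_1=0$, and by \eqref{eq:delta} the maximum principle holds for $L$. For small $\gamma>0$ the function
\[
C\eta\,G+C\exp\Big(\gamma\big(\sqrt{1+|x|^2}-\tfrac78r\big)\Big)
\]
is a supersolution, and it dominates $|u_1|$ on the boundary. Thus $|u_1|\le C\eta v+Ce^{-cr}$ in $B_{3r/4}$. Interior estimates and Lemma \ref{lem:basic}(i) give the same bound for $|\nabla u_1|$ in $B_{r/2}$. These constants do not depend on $\eta$.

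We now fix $\eta$ small, and then $r_0$ large, so that $|\nabla u_1|\le\frac\kappa4v$ wherever $v\geq r^{-4}$ in $B_{r/2}$. Since $v_{22}=g(v)-v_{11}$, we obtain
\begin{equation}\label{eq:convex}
v_{22}\geq\frac\kappa2v,\qquad|v_{12}|\le v_{22}\qquad\text{on }B_{r/2}\cap\{r^{-4}\le v\le\delta\}.
\end{equation}

\emph{Step 2: the region occupied by the layer.}
The arc $\sigma$ extends to a graph $x_2=f(x_1)$ over $|x_1|\le r/4$. Move upwards from a point of this graph. By Lemma \ref{lem:basic}(ii), $u_2\geq c$ until $v$ reaches the value $\delta$, and this happens after a bounded distance.

From then on, as long as $u_2\geq\tau$, the function $v$ decreases and $v\geq c\tau\geq r^{-4}$. So \eqref{eq:convex} holds, and $u_2=-v_2$ is strictly decreasing. If $v_{22}\geq\mu^2v$ and $v_2\le0$ on an interval $[a,a']$, comparison with $\cosh\mu(a'-x_2)$ gives $v\le2v(a)e^{-\mu(x_2-a)}$ there. Hence $u_2$ reaches the value $\tau$ at a first height $h_+(x_1)\le f(x_1)+C\log r$. By \eqref{eq:convex} and the implicit function theorem, $h_+$ is smooth and $|h_+'|\le1$.

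Moving downwards we find $h_-$ in the same way. The segments $S_\tau$ are the vertical sections of
\[
D:=\{|x_1|<r/4,\ h_-(x_1)<x_2<h_+(x_1)\},
\]
and
\begin{equation}\label{eq:tail}
v\le Ce^{-c|x_2-f(x_1)|}\qquad\text{in }D.
\end{equation}
Let $\Gamma$ be the union of the graphs of $h_\pm$, and put $v_\pm(x_1):=v(x_1,h_\pm(x_1))$. By \eqref{eq:convex}, $|\nabla u_2|\geq\frac\kappa2v$ on $\Gamma$.

\smallskip
\emph{Step 3: the use of stability.}
Choose $\phi\in C_c^\infty(-r/4,r/4)$ with $0\le\phi\le1$, $|\phi'|\le C/r$ and $\phi=1$ on $[-r/8,r/8]$, and regard it as a function of $x_1$. We claim that
\begin{equation}\label{eq:Y}
Y:=\int(v_+^2+v_-^2)\,\phi^2\,dx_1\le\frac Cr.
\end{equation}
Define the Lipschitz functions
\[
w:=(u_2-\tau)\chi_D,\qquad b:=v\sum_\pm\big(1-|x_2-h_\pm(x_1)|\big)_+ .
\]
Since $Lu_2=0$, for every Lipschitz $\varphi$ compactly supported in $B_{r/2}\cap\{|x_1|<r/4\}$ we have
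\begin{equation}\label{eq:Qw}
Q(w,\varphi)=-\int_\Gamma|\nabla u_2|\,\varphi\,d\mathcal H^1-\tau\int_DW''(u)\varphi\,dx.
\end{equation}
By \eqref{eq:tail}, \eqref{eq:Qw} and $\tau\le r^{-2}$,
\[
Q(\phi w)=Q(w,\phi^2w)+\int w^2(\phi')^2\,dx\le C\tau r+\frac Cr\le\frac Cr .
\]
Within vertical distance $1$ of the graph of $h_\pm$, Lemma \ref{lem:basic}(i) gives $|w|+|\nabla w|+b+|\nabla b|\le Cv_\pm$. Therefore $Q(\phi b)\le CY+C/r$. Using \eqref{eq:Qw} again, together with $b\geq v$ on $\Gamma$,
\begin{align*}
Q(\phi w,\phi b)&=Q(w,\phi^2b)+\int\big[wb\,(\phi')^2+\phi\phi'\,(w\,\partial_1b-b\,\partial_1w)\big]\,dx\\
&\le-cY+\frac Cr+C\Big(\frac Yr\Big)^{1/2}\le-\frac c2Y+\frac Cr .
\end{align*}
Stability yields, for $0<t<1$,
\[
0\le Q(\phi w+t\phi b)\le\frac Cr-ctY+Ct^2Y.
\]
A small fixed $t$ gives \eqref{eq:Y}.

\smallskip
\emph{Step 4: conclusion.}
Apply the divergence theorem to $T$ on the part of $D$ between $S_\tau(q)$ and $S_\tau(q')$. Since $|T|\le Cv^2$, \eqref{eq:Y} gives $|\mm_\tau(q)-\mm_\tau(q')|\le C/r$. The segments $S_\tau(q)$ and $S_{\tau'}(q)$ differ by two intervals on which $|T|\le Cv_{22}$, by \eqref{eq:convex}. Hence $|\mm_\tau(q)-\mm_{\tau'}(q)|\le C|\tau-\tau'|$. This proves the first estimate in \eqref{eq:force}.

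For a planar front with unit tangent $\mathbf t$ one has $T=(H')^2\,\mathbf t\otimes\mathbf t$. If $\mathbf t\cdot e_1>0$, the integral of $Te_1$ over a vertical line is $c_0\mathbf t$. The second estimate now follows from Lemma \ref{lem:basic}(ii), \eqref{eq:tail} and dominated convergence.
\end{proof}

\subsection{Straightness of the zero set}\label{sub:straight}

\begin{proposition}\label{prop:straight}
For every $\eps>0$ there is $R$ such that the unit tangent has oscillation at most $\eps$ along every arc of $Z$ contained in $\{|x|\geq R\}$.
\end{proposition}

\begin{proof}
For $p\in Z$ with $|p|$ large, let $r(p)$ be the supremum of the $r\le|p|/2$ such that every tangent line to $Z\cap B_r(p)$ makes an angle at most $\eta/2$ with the tangent line at $p$. By Lemma \ref{lem:basic}(ii), $r(p)\to\infty$ as $|p|\to\infty$. We first show that, for some $c_1>0$,
\begin{equation}\label{eq:radius}
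r(p)>c_1|p|\qquad\text{whenever $|p|$ is large.}
\end{equation}

Otherwise there are $q_j\in Z$ and $K_j\to\infty$ with $|q_j|\to\infty$ and $K_jr(q_j)/|q_j|\to0$. We use the doubling argument of \cite{PQS}. If some $q\in Z\cap B_{K_jr(q_j)}(q_j)$ has $r(q)<r(q_j)/2$, we replace $q_j$ by $q$ and repeat. The total displacement is at most twice the initial value of $K_jr(q_j)$, so the process stops. With $r_j:=r(q_j)$ we may thus assume
\[
r_j\to\infty,\qquad r_j/|q_j|\to0,\qquad r(q)\geq r_j/2\quad\text{on }Z\cap B_{K_jr_j}(q_j).
\]
Apply Lemma \ref{lem:force} at each such $q$, with radius $r_j/4$ and with $e_1$ tangent to $Z$ at $q$. It shows that the tangent has oscillation $o(1)$ on the arc of length $r_j/32$ centred at $q$.

Consequently, after translating by $-q_j$ and dilating by $1/r_j$, any sequence of curves of $Z$ meeting $B_2$ has a subsequence converging in $C^1_{\rm loc}$ to a line. Two such lines cannot cross, since $Z$ is embedded, so they are parallel. Hence all tangent lines to $Z\cap B_{2r_j}(q_j)$ are within $o(1)$ of one another. This contradicts the definition of $r_j$ and proves \eqref{eq:radius}.

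Now let $\sigma\subset Z\cap\{|x|\geq R\}$ be an arc. Fix $q_0\in\sigma$ and let $e_1$ be the unit tangent at $q_0$. Let $\sigma'$ be the largest subarc containing $q_0$ on which the tangent makes an angle at most $\eta/2$ with $e_1$; it is a graph over an interval of the $x_1$-axis.

By \eqref{eq:radius}, Lemma \ref{lem:force} applies at each $q\in\sigma'$ with $r=c_1|q|$, always in the same frame. Put $\mm(q):=\mm_{\tau}(q)$ with $\tau=|q|^{-5/2}$, an admissible value when $R$ is large. Then $\mm$ varies by at most $C/|q|$ on a step of horizontal length $c_1|q|/8$ starting at $q$. Summing over consecutive steps, the oscillation of $\mm$ on $\sigma'$ is at most
\[
\frac CR+C\int_\R\frac{dx_1}{\max(R,|x_1|)^2}\le\frac CR .
\]
By the second estimate in \eqref{eq:force}, the oscillation of the tangent on $\sigma'$ tends to $0$ as $R\to\infty$, uniformly in $\sigma$. In particular $\sigma'=\sigma$ for large $R$.
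\end{proof}

\subsection{Conclusion of the proof}\label{sub:concl}

\emph{The number of ends is finite.}
Choose $R>R_0$ for which Proposition \ref{prop:straight} holds with $\eps=1/100$, and such that $Z$ is transversal to $\partial B_R$. No component of $Z\setminus B_R$ is a closed curve, and only finitely many components meet $\partial B_R$. The others are complete, almost straight curves.

Suppose that there are infinitely many complete components. Their distances from the origin tend to infinity, and along a subsequence the directions of their nearest points converge. In suitable coordinates we therefore find a component $\sigma$ which is an entire graph of small slope lying above $\overline B_R$, and a second component above $\sigma$.

Let $\Omega^+$ be the closed region above $\sigma$. It is simply connected and contained in $\Omega_0$, so we regard $u$ as a function on it. The components of $Z$ in $\Omega^+$ are complete, almost straight and do not cross $\sigma$. Hence they are graphs of small slope, and $u_2$ does not vanish on them.

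Take a vertical line, and let $\sigma'$ be the component containing the first zero of $u$ above $\sigma$ on this line. Then $u_2$ has opposite signs on $\sigma$ and $\sigma'$. So the nodal domain of $u_2$ containing $\sigma'$ lies in $\Omega^+$. By Lemma \ref{lem:nodal} this contradicts the stability of $u$ in $\Omega_0$.

Thus $Z\setminus B_R$ has finitely many components. By Proposition \ref{prop:straight} the tangent has a limit along each unbounded branch. Hence $u$ has a finite number $k$ of ends, with limit directions $\omega_1,\dots,\omega_k$. Along a large circle $u$ changes sign $k$ times, and the monodromy of $\LL$ is $(-1)^n$. Therefore $k\equiv n\pmod2$.

\smallskip
\emph{Asymptotics.}
Suppose that exactly $j\geq1$ ends have the direction $e_1$. They are eventually graphs $x_2=f_i(x_1)$ with $f_i'\to0$. Choose $\gamma>0$ such that no other limit direction lies in the cone $\{|x_2|\le2\gamma x_1\}$, and write
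\[
\langle F\rangle(t):=\int_{-\gamma t}^{\gamma t}F(t,x_2)\,dx_2 .
\]
By Lemma \ref{lem:basic}, $|T|\le C\sum_ie^{-c|x_2-f_i(t)|}+Ce^{-ct}$ on the segment of integration. Hence $\dv T=0$ gives, up to errors $O(e^{-ct})$,
\begin{gather}
\langle|x_2|T_{11}\rangle'=\langle\sgn(x_2)T_{12}\rangle,\qquad \langle\sgn(x_2)T_{12}\rangle'=2T_{22}(t,0),\label{eq:mom1}\\
\langle x_2T_{11}\rangle'=\langle T_{12}\rangle,\qquad\langle T_{12}\rangle'=0.\label{eq:mom2}
\end{gather}
Since $T_{12}=-u_1u_2$ and $f_i'\to0$, Lemma \ref{lem:basic}(ii) and dominated convergence give $\langle|T_{12}|\rangle\to0$.

By Lemma \ref{lem:modica}, $T_{22}=u_1^2-\xi\geq-Ce^{-\beta t}$. Integrating the second identity of \eqref{eq:mom1} from $t$ to $\infty$, we find $\langle\sgn(x_2)T_{12}\rangle\le Ce^{-ct}$. The first identity then shows that $\langle|x_2|T_{11}\rangle$ is bounded above. On the other hand
\[
T_{11}=u_2^2-\xi\geq u_2^2-Ce^{-\beta t},
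\]
and $u_2^2\geq c$ within a fixed distance of each graph. Hence all the $f_i$ are bounded.

By Lemma \ref{lem:basic}(ii), two ends cannot remain at bounded distance from each other. So $j=1$, and the limit directions are distinct. By \eqref{eq:mom2}, $\langle T_{12}\rangle=O(e^{-ct})$ and $\langle x_2T_{11}\rangle$ has a finite limit. Since $\langle x_2T_{11}\rangle=c_0f_1(t)+o(1)$, the function $f_1$ converges. The statements on the profile and on the energy now follow from Lemma \ref{lem:basic}. \qed

\section{Proofs of Theorem \ref{the:index} and of Corollary \ref{cor:one}}

A space of maximal dimension on which $Q$ is negative definite is supported in some disc. Then $u$ is stable outside that disc, so Theorem \ref{the:ends} applies. To prove the bound we may assume $k\geq2$.

Number the ends counterclockwise, choose a unit vector $e$ with $e\cdot\omega_i^\perp\neq0$ for all $i$, and put $\psi:=\partial_eu$. Far enough along each end $\psi$ does not vanish, so a tail of the end lies in one nodal domain of $\psi$. Let $N$ be the number of distinct nodal domains obtained in this way. We claim that
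\begin{equation}\label{eq:count}
2N\geq k-n.
\end{equation}

For large $R$ the ends meet $\partial B_R$ at points $q_1,\dots,q_k$, which divide the circle into $k$ arcs. On the arc from $q_i$ to $q_{i+1}$, choose the sign so that $u\geq0$. Then $\nabla u(q_i)$ is close to a positive multiple of $\omega_i^\perp$, and $\nabla u(q_{i+1})$ to a negative multiple of $\omega_{i+1}^\perp$. The cyclic sequence $e\cdot\omega_i^\perp$ changes sign at most twice. Hence, for all arcs but at most two, $\psi$ has opposite signs at the two endpoints.

Taking $R$ larger if necessary, we choose in each of the $N$ nodal domains an embedded tree whose leaves are the points $q_i$ in that domain, and which otherwise lies in $B_R$. If the domain contains only one $q_i$, the tree is that point. The trees are disjoint and divide $B_R$ into $k-N+1$ faces. Every face borders at least one arc of the circle, and every arc borders exactly one face.

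A face with only one arc is bounded by that arc and by a path on which $\psi\neq0$. If it contains no puncture, $\LL$ is trivial over its closure, and $\psi$ has the same sign at the two endpoints of the arc. So at most $n+2$ faces have only one arc. Counting arcs,
\[
k\geq2(k-N+1)-(n+2),
\]
which is \eqref{eq:count}.

The section $\psi$ is bounded away from the punctures. Near a puncture, \eqref{eq:lift} gives
\[
2|\zeta|^2\psi=\operatorname{Re}\big(\bar e\,\zeta\,\nabla\UU(\zeta)\big).
\]
If $\nabla\UU(0)=0$, then $\nabla\UU=O(|\zeta|^2)$ because $\UU$ is odd, and $\psi$ is bounded near the puncture. If $\nabla\UU(0)\neq0$, the right-hand side is odd and has nonzero gradient at $0$. Its local zero set is then a smooth curve, whose two sides are exchanged by $\zeta\mapsto-\zeta$. In that case exactly one nodal domain of $\psi$ accumulates at the puncture.

Thus $\psi$ is unbounded on at most $n$ nodal domains. If $N>n$, we discard $n\geq1$ of our $N$ domains, including all those on which $\psi$ is unbounded, and apply Lemma \ref{lem:nodal} with $\Omega=X$. In every case $\ind(u)\geq N-n$. Together with \eqref{eq:count}, this gives $k\le2\ind(u)+3n$. Corollary \ref{cor:one} is the case $n=1$. \qed

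\section{Proof of Theorem \ref{the:mono}}\label{sec:mono}

We first prove stability, and then use Theorem \ref{the:ends} to determine $Z$.

Let $\widetilde X=\{(r,\theta):r>0,\ \theta\in\R\}$ be the universal cover of $X$, with the flat metric. Sections of $\LL$ are functions on $\widetilde X$ which change sign under $\theta\mapsto\theta+2\pi$. By \eqref{eq:omit}, $\nabla\UU$ has a smooth argument $\alpha$, which is even in $\zeta$ and bounded, say $|\alpha|\le M$. By \eqref{eq:lift}, $\rho>0$ on $\widetilde X$ and we may take
\begin{equation}\label{eq:angle}
\vartheta=\frac\theta2+\alpha,\qquad\text{so that}\qquad\vartheta(r,\theta+2\pi)=\vartheta(r,\theta)+\pi .
\end{equation}
Since $\partial_\theta\alpha=O(\sqrt r)$, there is $r_1>0$ such that $\partial_\theta\vartheta>0$ for $r<r_1$.

\begin{lemma}\label{lem:coord}
The map $(\xi,\vartheta)$ is a diffeomorphism of $\widetilde X$ onto an open subset of $\R^2$.
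\end{lemma}

\begin{proof}
Fix $t\in\R$. One component of $\{\vartheta>t\}$ contains $\{\theta>2t+2M\}$. Suppose that $D$ is another component. By \eqref{eq:angle} and the choice of $r_1$,
\[
D\subset\{r\geq r_1,\ |\theta-2t|\le2M\}.
\]
In particular $\rho$ and $\vartheta-t$ are bounded on $D$. Test the first equation of \eqref{eq:div} with $(\vartheta-t)\chi_D\phi^2$, where $\phi=\phi(r)$ is a logarithmic cutoff at infinity. We obtain
\[
\int_D\rho^2|\nabla\vartheta|^2\phi^2\le4\int_D\rho^2(\vartheta-t)^2|\nabla\phi|^2\longrightarrow0 .
\]
So $\vartheta$ is constant on $D$, which is impossible since $\vartheta=t$ on $\partial D$. Hence $\{\vartheta>t\}$ is connected. The same argument applies to $\{\vartheta<t\}$.

Suppose that $\vartheta$ has a critical point $x$ at level $t$. By Theorem \ref{the:HW} we can join two positive sectors at $x$ inside $\{\vartheta>t\}$. This gives a closed curve through $x$ which separates two negative sectors, a contradiction.

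So $\{\vartheta=t\}$ is a smooth curve, each component of which separates $\widetilde X$. Its complement has only two components, so it is connected. By \eqref{eq:conj}, $\nabla\xi$ is nonzero and tangent to this curve. Thus $\xi$ is strictly monotone along it, and $(\xi,\vartheta)$ is an injective local diffeomorphism.
\end{proof}

\subsection{Stability}
Every smooth section with compact support in $X$ can be written as $\rho f$, where $f$ is another such section. By \eqref{eq:SZ},
\[
Q(\rho f)=\int_X\rho^2\big(|\nabla f|^2-|\nabla\vartheta|^2f^2\big)\,dx .
\]
We pass to the coordinates of Lemma \ref{lem:coord}, and extend $f$ by zero to the whole $(\xi,\vartheta)$-plane. By \eqref{eq:angle}, $f(\xi,\vartheta+\pi)=-f(\xi,\vartheta)$. By \eqref{eq:conj}, the Jacobian has absolute value $\rho^2|\nabla\vartheta|^2$, and $|\nabla f|^2=|\nabla\vartheta|^2(\rho^4f_\xi^2+f_\vartheta^2)$. Therefore
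\[
Q(\rho f)=\int_\R\int_0^\pi\big(\rho^4f_\xi^2+f_\vartheta^2-f^2\big)\,d\vartheta\,d\xi .
\]
The Fourier series of $f$ in $\vartheta$ contains only odd frequencies, so $\int_0^\pi(f_\vartheta^2-f^2)\,d\vartheta\geq0$. Hence $u$ is stable.

\subsection{The zero set}
Theorem \ref{the:ends} and Lemma \ref{lem:basic} now apply. The gradient of $\UU$ never vanishes. By Lemma \ref{lem:basic}(ii) and \eqref{eq:lift}, $|\nabla\UU|$ is bounded below on $\{|\UU|\le s\}$ for every $s<1$. So the flow of $\nabla\UU/|\nabla\UU|^2$ retracts $\mathbb C$ onto $\{\UU=0\}$, and this curve is connected. It follows that $Z$ is a single arc from the origin to infinity. By Theorem \ref{the:ends} it lies within a bounded distance of a half-line $[0,\infty)\omega$.

Let $\mathbf e$ be a unit vector with $\mathbf e\cdot\omega<0$. Then $x\cdot\mathbf e$ attains its maximum $\lambda_0\geq0$ on $Z$, at some point $q$. We show that $\lambda_0=0$, by combining reflection \cite{GNN} with the comparison principle for sublinear equations \cite{BO}.

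Suppose $\lambda_0>0$. Put $w:=|u|$, with $w(0)=0$. Let $\Pi_\lambda:=\{x\cdot\mathbf e>\lambda\}$, and let $w_\lambda$ be the composition of $w$ with the reflection across $\partial\Pi_\lambda$.

For $\lambda>\lambda_0$ the function $w$ is positive on $\overline\Pi_\lambda$, and tends to $1$ at infinity there by Lemma \ref{lem:basic}(iii). The ratio $w_\lambda/w$ equals $1$ on $\partial\Pi_\lambda$ and has upper limit at most $1$ at infinity. If its supremum $\mu$ exceeded $1$, it would be attained at an interior point. Near that point both functions are positive solutions, and at that point \eqref{eq:W2} gives
\[
0\geq\Delta(w_\lambda-\mu w)=w_\lambda\Big(\frac{W'(w_\lambda)}{w_\lambda}-\frac{W'(w)}{w}\Big)>0 .
\]
Hence $w_\lambda\le w$ in $\Pi_\lambda$. Letting $\lambda\to\lambda_0$, we get $z:=w-w_{\lambda_0}\geq0$ in $\Pi_{\lambda_0}$.

By Kato's inequality $\Delta w\geq W'(w)$ weakly in $X$, with equality in $\Pi_{\lambda_0}$. So $\Delta z\le Cz$ weakly in $\Pi_{\lambda_0}$, away from the mirror image of the origin. Near that image $z>0$. The strong maximum principle and Hopf's lemma give $z(q+t\mathbf e)\geq ct$ for small $t>0$.

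On the other hand $q\neq0$, so $u$ is smooth near $q$. Since $u(q)=0$, we have $w(q\pm t\mathbf e)=|\partial_{\mathbf e}u(q)|\,t+O(t^2)$. Thus $z(q+t\mathbf e)=O(t^2)$, a contradiction.

We have shown that $x\cdot\mathbf e\le0$ on $Z$ whenever $\mathbf e\cdot\omega<0$. This means that $Z\subset[0,\infty)\omega$. Equality holds because $Z$ is connected, unbounded and contains the origin. The last assertion of the theorem follows from Theorem \ref{the:model}. \qed

\section{Final comments}\label{sec:final}

\subsection{The case without punctures}
In Section \ref{sec:ends} the hypothesis $n\geq1$ serves only to ensure that $|u|<1$ and $Z\ne\emptyset$. For $n=0$, and solutions with these two properties, that section gives a proof of the theorem of \cite{WW} which does not use the Toda system. It does not give their pointwise curvature estimates.

\subsection{The index bound}
We do not claim that the bound of Theorem \ref{the:index} is optimal. For stable solutions with one puncture it allows one or three ends. Their classification, also proposed in \cite{BPG}, is not addressed here.

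\subsection{The hypotheses of Theorem \ref{the:mono}}
Condition \eqref{eq:W2} is used only in the reflection argument. Under \eqref{eq:W1} alone, a solution satisfying \eqref{eq:omit} is still stable, and its zero set is a single arc asymptotic to a half-line. Our proof needs $\nabla\UU\neq0$, so it does not cover the weak inequality $\partial_e\UU\geq0$.

\appendix
\section{Nodal domains and the index}\label{app}

A nodal domain of a section $\psi$ is a component of $\{\psi\neq0\}\subset X$. The next lemma is the version for sections of a familiar consequence of the logarithmic cutoff; compare \cite{BCN,Man,WW}. See also \cite{HHOO} for nodal sets of ground states on such bundles.

\begin{lemma}\label{lem:nodal}
Let $u$ be a solution, let $\psi=\partial_eu$, and let $\Omega\subset X$ be open and connected. Let $D_1,\dots,D_N$ be distinct nodal domains on which $\psi$ is bounded. Suppose that their closures in $X$ are contained in $\Omega$, and that their union is not dense in $\Omega$. Then the index of $u$ in $\Omega$ is at least $N$.
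\end{lemma}

\begin{proof}
Put $\psi_i:=\psi\chi_{D_i}$. If a linear combination of the $\psi_i$ is a weak solution of $L\varphi=0$ in $\Omega$, then it is zero by unique continuation, since it vanishes on an open set. So the functionals $Q(\psi_i,\cdot)$ are linearly independent. We can therefore choose smooth sections $\varphi_j$, compactly supported in $\Omega$, with $Q(\psi_i,\varphi_j)=\delta_{ij}$.

Logarithmic cutoffs at infinity and at the punctures provide functions $\phi\in C_c^\infty(X)$, equal to $1$ on the supports of the $\varphi_j$, with $\int|\nabla\phi|^2$ arbitrarily small. Testing $L\psi=0$ with $\phi^2\psi_i$ gives
\[
Q(\phi\psi_i,\phi\psi_j)=\delta_{ij}\int\psi_i^2|\nabla\phi|^2\,dx .
\]
The sections $\phi\psi_i-t\varphi_i$ have compact support in $\Omega$, and the matrix of $Q$ on them is
\[
\delta_{ij}\Big(\int\psi_i^2|\nabla\phi|^2\,dx-2t\Big)+t^2Q(\varphi_i,\varphi_j).
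\]
It is negative definite if we first take $t>0$ small and then $\int|\nabla\phi|^2$ small.
\end{proof}

\end{document}
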